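\documentclass{amsart}

\usepackage{geometry,amsmath,amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newenvironment{claimproof}{\noindent\underline{Proof of Claim.}\,}{\hfill$\Diamond$\medskip}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\ }
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}_0}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[The adjacency problem for semi-quasihomogeneous singularities]{The adjacency problem for semi-quasihomogeneous singularities: a converse to monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

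\begin{document}

\begin{abstract}
When an isolated singularity $f$ deforms to a singularity $g$, the Milnor numbers of their generic $i$-dimensional sections satisfy $\mu^{(i)}(g)\le\mu^{(i)}(f)$. We prove that for semi-quasihomogeneous $f$ and arbitrary $g$, in any number $n$ of variables, these inequalities are also sufficient up to a constant: if $\mu^{(i)}(g)\le (18n^3)^{-i}\mu^{(i)}(f)$ for $i=1,\ldots,n$, then $f$ deforms to a singularity analytically isomorphic to $g$. The same holds for splittings of $f$ into several singular points. This solves the adjacency problem for such $f$ up to a factor depending only on the dimension.
\end{abstract}

\maketitle

\section{Introduction}

By a \emph{singularity} we mean a holomorphic germ $f:(\C^n,0)\to(\C,0)$ with an isolated critical point at $0$. We write $\mu(f)$ for its Milnor number and $\Gamma_+(f)$ for its Newton polyhedron. If $f$ is convenient and non-degenerate, then $\mu(f)$ is the Newton number $\nu(\Gamma_+(f))$, by Kouchnirenko's theorem \cite{Kou76}. Problem 1982-16 of V.~I.~Arnold \cite{Arn04} concerns the fact that an inclusion $\Gamma_+(f)\subset\Gamma_+(g)$ forces $\nu(\Gamma_+(g))\le\nu(\Gamma_+(f))$. The case of equality was described by S.~Brzostowski, T.~Krasi\'nski and J.~Walewska \cite{BKW19} for $n=3$, and by M.~Leyton-\'Alvarez, H.~Mourtada and M.~Spivakovsky \cite{LMS22} for all $n$; see also F.~Selyanin \cite{Sel20}.

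The geometric reason for this monotonicity is that the inclusion makes the generic singularity with the first polyhedron \emph{deform} to one with the second. The larger question behind it is the \emph{adjacency problem}:

\begin{quote}
Given singularities $f$ and $g_1,\ldots,g_r$, decide whether the hypersurface $\{f=0\}$ has arbitrarily small deformations with singular points of the types $g_1,\ldots,g_r$.
\end{quote}

\noindent Several necessary conditions are known. The simplest ones say that the Milnor number, and more generally the Milnor numbers $\mu^{(i)}$ of generic $i$-dimensional sections introduced by B.~Teissier \cite{Tei73}, cannot increase. Finer ones come from the semicontinuity of the spectrum, due to A.~N.~Varchenko \cite{Var83} and J.~Steenbrink \cite{Ste85}.

Much less is known about sufficient conditions. As noted by S.~Baader \cite{Baa11}, no explicit solution is available even for the curves $x^p+y^q$; see also P.~Feller \cite{Fel15}. For plane curves, M.~Alberich-Carrami\~nana and J.~Ro\'e \cite{AR05} characterised the adjacencies of topological types which are realised by linear deformations. The work closest to ours is that of E.~Shustin, who studied deformations by terms of lower weight \cite{Shu99} and proved in \cite{Shu04} that any analytic types of total Milnor number at most $(d^2-2d+3)/9$ occur on a plane curve of degree $d$. He also obtained a bound of the right order for $A_k$ points in any dimension. The results of \cite{Shu04} correspond to homogeneous $f$, for which only the number $\mu$ has to be compared.

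In this paper we show that monotonicity has a converse when $f$ is semi-quasihomogeneous, with arbitrary weights. Informally (Theorem~\ref{Main} gives the exact statement):

\begin{quote}
up to a constant depending only on $n$, the inequalities $\mu^{(i)}(g_j)\le\mu^{(i)}(f)$ and $\sum_j\mu(g_j)\le\mu(f)$ are the only obstructions to splitting $f$ into $g_1,\ldots,g_r$.
\end{quote}

\noindent Nothing is assumed about the $g_j$, and they are realised up to analytic isomorphism. For $f=\sum x_i^{a_i}$ and $g=\sum x_i^{b_i}$ with increasing exponents, inclusion of Newton polyhedra means that $b_i\le a_i$ for every $i$. The theorem shows that what really governs adjacency is the comparison of the partial products $b_1\cdots b_i$ and $a_1\cdots a_i$. We do not determine the adjacencies exactly. Examples show that the constant cannot be omitted, and that the criterion fails already for Newton polygons with two edges. For an arbitrary $f$ we obtain a sufficient condition in terms of $\Gamma_+(f)$ (Theorem~\ref{Newton}).

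The proof is largely combinatorial. As in \cite{Shu04}, we replace each $g_j$ by a finite scheme which determines it, and we are free to change the embedding of this scheme. We degenerate it to a monomial scheme and then move the resulting staircase by two operations, sliding and stacking. Both are known from the interpolation theory of fat points; see L.~Evain \cite{Eva05}. The new ingredient is a sequence of slidings, with slopes halved at each stage, which folds the staircase into a simplex of prescribed shape. Inequalities between partial products also govern expanding embeddings of rectangles, see L.~Guth \cite{Gut07}; we make no use of this analogy.

The same argument determines, up to a constant, which singularities occur on a Laurent polynomial supported in a given polytope (Corollary~\ref{toric}).

\section{Milnor numbers and staircases}

Let $\OO_n=\C\{x_1,\ldots,x_n\}$, with maximal ideal $\mm$, and let $J(f)$ be the Jacobian ideal of $f$. We put $H_i=\{x_{i+1}=\cdots=x_n=0\}$. For an $\mm$-primary ideal $I$ we set
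\[ \ell_i(I):=\dim_\C \OO_n/(I+(x_{i+1},\ldots,x_n)),\qquad i=1,\ldots,n. \]

The number $\mu^{(i)}(f)$ is the minimum of $\mu(f|_H)$ over all $i$-dimensional linear subspaces $H$; it is attained for generic $H$. Thus $\mu^{(n)}=\mu$ and $\mu^{(1)}(f)=\operatorname{ord}f-1$, and we put $\mu^{(0)}=1$. We use the following standard facts.

\begin{enumerate}[(M1)]
\item The number $\mu^{(i)}(f)$ depends only on the analytic type of the germ $\{f=0\}$. It equals the Samuel multiplicity $e(J(f)\OO_H)$ for generic $H$ of dimension $i$ \cite{Tei73}. By semicontinuity, $\mu^{(i)}(f)\le e(J(f)\OO_H)$ for every such $H$.
\item The quotients $\mu^{(i)}(f)/\mu^{(i-1)}(f)$ form a non-decreasing sequence \cite{Tei77}.
\item If $g$ is a singularity and $h-g\in\mm J(g)^2$, then $h$ is obtained from $g$ by a holomorphic change of coordinates (Tougeron's theorem \cite{Tou72}).
\end{enumerate}

If the restriction $\gamma=g|_{H_i}$ has an isolated critical point, then
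\begin{equation}\label{length}
\ell_i(\mm J(g)^2)\le 3^i\,\mu(\gamma).
\end{equation}
Indeed, the restriction of $\mm J(g)^2$ to $H_i$ contains $\mm J(\gamma)^2$. The ideal $J(\gamma)$ has $i$ generators and its square has $\binom{i+1}{2}$, so the colength of $\mm J(\gamma)^2$ is at most $\mu(\gamma)+i\mu(\gamma)+\binom{i+1}{2}\le\binom{i+2}{2}\mu(\gamma)\le3^i\mu(\gamma)$.

A \emph{staircase} is a finite non-empty set $D\subset\N^n$ which is closed under decreasing any coordinate. The monomials $x^\alpha$, $\alpha\notin D$, span an ideal $I_D\subset\C[x]$ of colength $\#D$. We write $D^{(i)}:=D\cap(\N^i\times\{0\})$. This set is also the projection of $D$ to the first $i$ coordinates. The standard basis of $\Z^n$ is denoted by $e_1,\ldots,e_n$.

Let $A$ be a finite-dimensional commutative $\C$-algebra. In the Hilbert scheme of ideals of colength $\dim A$ in $\C[x]=\C[x_1,\ldots,x_n]$ consider the closed set
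\[ W(A):=\overline{\{\,I:\ \C[x]/I\cong A\,\}}. \]
It has the following three properties.

\begin{enumerate}[(W1)]
\item $W(A)$ is invariant under polynomial automorphisms of $\C^n$, since these act continuously on the Hilbert scheme.
\item If ideals $I_j\in W(A_j)$ have pairwise disjoint zero sets, then $\bigcap_j I_j\in W(\prod_j A_j)$, since taking the union of disjoint subschemes is continuous.
\item If $I_D\in W(A)$, then there is a homomorphism $\C[x]\to A$ which maps the monomials $x^\alpha$, $\alpha\in D$, to a basis of $A$. Indeed, the ideals modulo which these monomials form a basis make up an open neighbourhood of $I_D$.
\end{enumerate}

\noindent We write $\mm$ also for the ideal of the origin in $\C[x]$. Limits of ideals containing a fixed power $\mm^N$ may be computed in the Grassmannian of subspaces of $\C[x]/\mm^N$.

\section{The main Theorem}

Let $n\ge2$ and let $f,g_1,\ldots,g_r$ be singularities in $n$ variables. We say that $f$ \emph{splits into} $g_1,\ldots,g_r$ if there is $F\in\C\{x,t\}$ with $F(x,0)=f(x)$ and with the following property. For all small $t\ne0$ the hypersurface $\{F(\cdot,t)=0\}$ has exactly $r$ singular points near $0$, and its germs at these points are isomorphic to $\{g_1=0\},\ldots,\{g_r=0\}$. For $r=1$ we say that $f$ \emph{deforms to} $g_1$. To the collection $g_1,\ldots,g_r$ we attach the numbers
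\[ m_i:=\max_j\mu^{(i)}(g_j)\quad(1\le i<n),\qquad m_n:=\sum_j\mu(g_j). \]

Let $2\le a_1\le\cdots\le a_n$ be rational numbers. A singularity $f$ is \emph{semi-quasihomogeneous} with weights $1/a_1,\ldots,1/a_n$ if
\begin{equation}\label{half}
\Gamma_+(f)\subset\Big\{\alpha:\ \frac{\alpha_1}{a_1}+\cdots+\frac{\alpha_n}{a_n}\ge1\Big\}
\end{equation}
and the part $f_0$ of $f$ lying on the boundary hyperplane has an isolated critical point. The condition $a_1\ge2$ is the usual normalisation of weights; it is automatic when $\operatorname{ord}f\ge3$.

\begin{theorem}\label{Main}
Let $f$ be a semi-quasihomogeneous singularity and let $g_1,\ldots,g_r$ be arbitrary singularities, all in $n$ variables. Put $C=18n^3$. Then
\begin{enumerate}
\item\label{it1} if $f$ splits into $g_1,\ldots,g_r$, then $m_i\le\mu^{(i)}(f)$ for $i=1,\ldots,n$;
\item\label{it2} if $m_i\le\max\{1,\,C^{-i}\mu^{(i)}(f)\}$ for $i=1,\ldots,n$, then $f$ splits into $g_1,\ldots,g_r$.
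\end{enumerate}
\end{theorem}

Item \ref{it1} is classical and holds for every $f$. We shall deduce item \ref{it2} from the following statement, in which $f$ is arbitrary.

\begin{theorem}\label{Newton}
Let $f$ be any singularity satisfying \eqref{half} for some rational numbers $2\le a_1\le\cdots\le a_n$. If
\[ m_i\le M_i:=\prod_{l=1}^i\max\Big\{1,\frac{a_l}{12n^3}\Big\}\qquad\text{for } i=1,\ldots,n, \]
then $f$ splits into $g_1,\ldots,g_r$.
\end{theorem}

\begin{example}
For a Brieskorn singularity $\sum x_l^{a_l}$ with $a_1\le\cdots\le a_n$ one has $\mu^{(i)}=\prod_{l\le i}(a_l-1)$. Let $N$ be large and let $f$ have the exponents $(N^3,N^3,N^9)$. By Theorem \ref{Main}:
\begin{enumerate}
\item $f$ deforms to the singularities with exponents $(N,N^4,N^9)$ and $(N,N^2,N^{11})$, although there is no inclusion of Newton polyhedra;
\item $f$ does not deform to the singularity with exponents $(N,N^6,N^6)$, although the latter has much smaller order and Milnor number.
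\end{enumerate}
\end{example}

\begin{remark}
The constant $C$ cannot be taken smaller than $(n!)^{1/n}>n/e$. Suppose that every semi-homogeneous singularity of order $d$ deforms to $A_k$. For large $N$, the orbit of $A_k$ has codimension $k-1$ in the jet space $\mm^2/\mm^N$, and its closure must contain $\mm^d/\mm^N$. Hence $k\le\binom{d+n-1}{n}$. On the other hand $\mu^{(i)}(A_k)=1$ for $i<n$, so item \ref{it2} allows $k=\lfloor C^{-n}(d-1)^n\rfloor$. Letting $d\to\infty$ gives $C^n\ge n!$. We do not know the exact order of growth of the best constant.
\end{remark}

\begin{example}
Item \ref{it2} does not extend, with any constant, to all non-degenerate $f$. For $d\ge4$ let
\[ f=x^d+x^2y^{d-2}+y^{d^3},\qquad g=x^3+y^{d^2}. \]
Then $\mu^{(1)}(f)=d-1$ and $\mu(f)=d^3+d^2-3d+1$, while $\mu^{(1)}(g)=2$ and $\mu(g)=2d^2-2$. So both ratios $\mu^{(i)}(g)/\mu^{(i)}(f)$ tend to $0$. Now consider the colength of the ideal generated by a germ and its derivatives of order at most $2$. It is an upper semicontinuous invariant of the analytic type. For $g$ it equals $d^2-2$. For $f$ it is at most $(d-2)^2$, because $f_{xx}$ and $f_{xy}$ are coprime forms of degree $d-2$. Hence $f$ does not deform to $g$.
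\end{example}

\section{Proof of the Theorem}

The core of the proof is the following interpolation statement, in which $n=1$ is allowed.

\begin{proposition}
Let $1\le b_1\le\cdots\le b_n$ be real numbers and let $I_1,\ldots,I_r\subset\OO_n$ be $\mm$-primary ideals such that
\[ \ell_i(I_j)\le b_1\cdots b_i\quad(i<n,\ 1\le j\le r),\qquad \sum_j\ell_n(I_j)\le b_1\cdots b_n. \]
Let $V$ be the span of the monomials $x^\alpha$ with $\sum_i\alpha_i/b_i<2n^3$. Then there are distinct points $p_j\in(\C^*)^n$ and biholomorphic germs $\varphi_j:(\C^n,0)\to(\C^n,p_j)$ such that the map
\begin{equation}\label{ev}
V\longrightarrow\prod_{j=1}^r\OO_n/I_j,\qquad h\longmapsto(h\circ\varphi_j)_j,
\end{equation}
is surjective.
\end{proposition}

\begin{proof}
Round each $b_i$ up to the nearest power of $2$. It then suffices to treat the case where all $b_i$ are powers of $2$, with $n^3$ in place of $2n^3$. Put
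\[ A_j:=\OO_n/I_j,\qquad A:=\prod_jA_j,\qquad L_k(\alpha):=\frac{\alpha_1}{b_1}+\cdots+\frac{\alpha_k}{b_k}. \]
We shall find a staircase $D$ such that $I_D\in W(A)$ and $L_n<n^3$ on $D$.

\step{1. Passing to staircases.} Fix $j$ and choose $N\ge2$ with $\mm^N\subset I_j$. We regard $I_j$ as an ideal of $\C[x]$ containing $\mm^N$. Give $x_i$ the weight $N^{i-1}$, so that the monomials of degree less than $N$ have distinct weights. Choose a basis of $I_j/\mm^N$ whose elements have distinct monomials of lowest weight. As $t\to0$, the image of $I_j$ under the substitution $x_i\mapsto t^{N^{i-1}}x_i$ tends to the span of $\mm^N$ and these lowest monomials. This limit is a monomial ideal $I_{D_j}$, and it lies in $W(A_j)$ by (W1).

A monomial of degree less than $N$ belongs to $(x_{i+1},\ldots,x_n)$ exactly when its weight is at least $N^i$. Hence the basis elements of lowest weight at least $N^i$ vanish on $H_i$. The remaining ones keep their lowest monomials when restricted to $H_i$, and so stay independent. Therefore
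\begin{equation}\label{slices}
\#D_j^{(i)}=\ell_i(I_j),\qquad i=1,\ldots,n.
\end{equation}

\step{2. Folds.} Let $i<k$ and let $q$ be a positive integer. Divide $\N^n$ into the finite sets $\N^n\cap(\alpha+\Z(e_i-qe_k))$, which we call \emph{strings}. The \emph{$(i,k,q)$-fold} of a staircase $D$ is the set $D'$ obtained as follows: on each string, replace the points of $D$ by the same number of points of that string having the smallest $k$-th coordinates.

\begin{claim}\label{c1}
$D'$ is a staircase. For any algebra $B$, if $I_D\in W(B)$, then $I_{D'}\in W(B)$.
\end{claim}

\begin{claimproof}
For $t\ne0$ let $\sigma_t$ be the automorphism $x_i\mapsto tx_i+x_k^q$ which fixes the other variables. It preserves the powers of $\mm$. It suffices to show that $\sigma_t(I_D)$ tends, as $t\to0$, to the span of the monomials outside $D'$. This span is then an ideal, and (W1) applies.

Put $X=x_i$ and $Y=x_k^q$. The monomials of a string have the form $v_c=x^\gamma X^cY^{s-c}$, $0\le c\le s$, where $\gamma_i=0$ and $\gamma_k<q$. We have
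\[ \sigma_t(v_b)=\sum_{c}\binom bc t^c\,v_c . \]
So $\sigma_t$ preserves the span of each string, and the limit can be computed string by string. Let $T=\{b: v_b\in I_D\}$. The square matrix with entries $\binom bc$, where $b\in T$ and $0\le c<\#T$, is invertible by Vandermonde's determinant, since $\binom bc$ is a polynomial of degree $c$ in $b$. Consequently the span of the $\sigma_t(v_b)$, $b\in T$, has a basis of the form $v_c+O(t)$, $0\le c<\#T$. Its limit is spanned by the $\#T$ monomials of the string with the largest exponents of $x_k$, as required.
\end{claimproof}

Three properties of an $(i,k,q)$-fold are clear from the definition.
\begin{enumerate}[(F1)]
\item It preserves $\#D^{(l)}$ for all $l\ge k$, and it acts on $D^{(k)}$ as the $(i,k,q)$-fold in $\N^k$.
\item It preserves the maximum of every linear form vanishing at $e_i-qe_k$.
\item It either leaves $D$ unchanged or decreases $\sum_{\alpha\in D}\alpha_k$.
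\end{enumerate}

\step{3. Shortening one direction.} This is the main step.

\begin{claim}\label{c2}
Let $2\le k\le n$ and let $D$ be a staircase such that $\#D^{(k)}\le b_1\cdots b_k$ and $L_{k-1}<(k-1)^3$ on $D$. Then a finite sequence of $(i,k,q)$-folds, with varying $i<k$ and $q$, turns $D$ into a staircase on which $L_k<k^3$.
\end{claim}

\begin{claimproof}
The hypothesis and the conclusion involve only $D^{(k)}$, so by (F1) we may assume that $D\subset\N^k$. For an integer $s\ge0$ put
\[ Y_s:=2^sb_k,\qquad \Lambda_s(\alpha):=L_{k-1}(\alpha)+\frac{\alpha_k}{Y_s},\qquad \varepsilon_s:=(k!)^{1/k}\,2^{-s/k}. \]
The numbers $q_i=Y_s/b_i$, $i<k$, are positive integers. We call the $(i,k,q_i)$-folds the \emph{folds of level $s$}. By (F2) they preserve the maximum of $\Lambda_s$. By (F3), finitely many of them turn any staircase into an \emph{$s$-stable} one, that is, one fixed by all folds of level $s$.

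Let $E$ be an $s$-stable staircase with $\#E\le b_1\cdots b_k$. We show that
\begin{equation}\label{height}
\alpha_k/Y_s\le\varepsilon_s\qquad\text{for all }\alpha\in E.
\end{equation}
Let $h$ be the maximum of $\alpha_k$ on $E$, so that $he_k\in E$. By stability, if $\alpha\in E$ and $\alpha_k\ge q_i$, then $\alpha+e_i-q_ie_k\in E$. Starting from $he_k$ and using that $E$ is a staircase, we see that $E$ contains every $\alpha\in\N^k$ with $\sum_{i<k}q_i\alpha_i+\alpha_k\le h$, that is, with $\Lambda_s(\alpha)\le h/Y_s$. So the cubes $\alpha+[0,1]^k$, $\alpha\in E$, cover the simplex $\{\xi\in\R^k_{\ge0}:\Lambda_s(\xi)\le h/Y_s\}$. Comparing volumes gives
\[ \frac{(h/Y_s)^k\;2^s\,b_1\cdots b_k}{k!}\le\#E\le b_1\cdots b_k, \]
which is \eqref{height}.

Choose $S\ge1$ so that $2^S$ exceeds the $k$-th coordinates of all points of $D$. Then $E_S:=D$ is $S$-stable, and \eqref{height} gives
\[ \max_{E_S}\Lambda_S<(k-1)^3+\varepsilon_S. \]
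For $s=S,S-1,\ldots,1$ let $E_{s-1}$ be an $(s-1)$-stable staircase obtained from $E_s$ by folds of level $s-1$. Since $\Lambda_{s-1}(\alpha)=\Lambda_s(\alpha)+\alpha_k/Y_s$, inequality \eqref{height} yields
\[ \max_{E_{s-1}}\Lambda_{s-1}=\max_{E_s}\Lambda_{s-1}\le\max_{E_s}\Lambda_s+\varepsilon_s. \]
We have $\Lambda_0=L_k$, and $\varepsilon_S\le\sum_{s>S}\varepsilon_s$ because $2^{-1/k}\ge\frac12$. Adding the inequalities, we get
\[ \max_{E_0}L_k<(k-1)^3+\sum_{s\ge1}\varepsilon_s=(k-1)^3+\frac{(k!)^{1/k}}{2^{1/k}-1}\le(k-1)^3+\frac{k^2}{\ln2}. \]
Finally, $k^2/\ln 2<\frac32k^2\le3k(k-1)<k^3-(k-1)^3$ for $k\ge2$.
\end{claimproof}

By \eqref{slices} we have $L_1<1$ on each $D_j$. Apply Claim \ref{c2} to $D_j$ for $k=2,\ldots,n-1$ in turn. This is legitimate, because by (F1) the earlier steps do not change $\#D_j^{(k)}$. We denote the resulting staircases again by $D_j$. They satisfy $\#D_j=\ell_n(I_j)$, and $I_{D_j}\in W(A_j)$ by Claim \ref{c1}. If $n\ge2$, then $L_{n-1}<(n-1)^3$ on each $D_j$.

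\step{4. Stacking.} Put $x'=(x_1,\ldots,x_{n-1})$. For $\beta\in\N^{n-1}$ let $h_j(\beta)$ be the number of points of $D_j$ lying over $\beta$. For $t\neq0$ translate $I_{D_j}$ to the point $jt\,e_n$. The intersection of the translated ideals is
\[ \bigoplus_{\beta\in\N^{n-1}}x'^{\,\beta}\prod_{j=1}^r(x_n-jt)^{h_j(\beta)}\,\C[x_n], \]
and it lies in $W(A)$ by (W1) and (W2). Let $D$ be the staircase with $\sum_jh_j(\beta)$ points over each $\beta$. The monomials of $D$ form a basis modulo the displayed ideal for every $t$, including $t=0$. So the family is flat, and its member $I_D$ at $t=0$ lies in $W(A)$.

We have $\#D=\sum_j\ell_n(I_j)\le b_1\cdots b_n$. If $n=1$, this already gives $L_1<1$ on $D$. If $n\ge2$, then $D^{(n-1)}=\bigcup_jD_j^{(n-1)}$, so $L_{n-1}<(n-1)^3$ on $D$, and we apply Claim \ref{c2} with $k=n$. In both cases we end with a staircase $D$ such that $I_D\in W(A)$ and $L_n<n^3$ on $D$.

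\step{5. Conclusion.} By (W3) there is a homomorphism $\C[x]\to A$ which maps $V$ onto $A$. Lifting the images of $x_1,\ldots,x_n$ in $A_j$ to $\OO_n$, we obtain germs $\varphi_j:(\C^n,0)\to\C^n$ for which \eqref{ev} is surjective. Surjectivity is an open condition on finite jets of the $\varphi_j$. After a small perturbation, the $\varphi_j$ are therefore biholomorphic and the points $p_j=\varphi_j(0)$ are distinct and lie in $(\C^*)^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Newton}]
Let $k$ be the number of indices $i$ with $a_i\le12n^3$. Write $x=(u,y)$, where $u=(u_1,\ldots,u_k)$ and $y=(y_1,\ldots,y_{n-k})$. If $k=0$, everything below which concerns $u$ is to be omitted. If $k=n$, then $m_n=1$, so $r=1$ and $g_1$ is a Morse singularity; in that case everything which concerns $y$ is to be omitted.

\step{1. The ideals.} For each $j$ choose linear coordinates in which $\mu(g_j|_{H_i})=\mu^{(i)}(g_j)$ for all $i$. Since $M_k=1$, the restriction $g_j|_{H_k}$ is a Morse singularity. By the Morse lemma with parameters we may assume that
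\[ g_j=u_1^2+\cdots+u_k^2+g_j'(y). \]
This change of coordinates fixes $y$, so it preserves $H_i$ for $i\ge k$. Hence the restriction of $g_j'$ to the first $i$ variables $y$ has Milnor number $\mu^{(k+i)}(g_j)$. Put
\[ I_j:=\mm J(g_j')^2\subset\OO_{n-k},\qquad b_i:=\frac{a_{k+i}}{4n^3}>1\quad(1\le i\le n-k). \]
By \eqref{length} we have $\ell_i(I_j)\le3^i\mu^{(k+i)}(g_j)$, while $b_1\cdots b_i=3^iM_{k+i}$. So the Proposition applies in $n-k$ variables. Let $V$, $p_j$, $\varphi_j$ be as in its statement, and let $R$ be a linear right inverse of the map \eqref{ev}.

Choose an even positive integer $d$ such that all $w_i:=d/a_{k+i}$ are integers. Give $y_i$ the weight $w_i$, and write $t\cdot y:=(t^{w_i}y_i)_i$. By the choice of the $b_i$, all monomials in $V$ have weight less than $d/2$.

\step{2. The deformation.} Put
\[ \psi_0(y):=f(0,y),\qquad \psi_l(y):=\frac{\partial f}{\partial u_l}(0,y)\quad(1\le l\le k). \]
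By \eqref{half} and the inequalities $a_l\ge2$, all monomials of $\psi_0,\ldots,\psi_k$ have weight at least $d/2$. So the class of $\psi_l(t\cdot\varphi_j)$ in $\OO_{n-k}/I_j$ is a holomorphic function of $t$ near $0$, divisible by $t^{d/2}$. Set $\gamma_{0j}:=g_j'$ and $\gamma_{lj}:=0$ for $l\ge1$, and define
\[ \widetilde h_l(\cdot,t):=R\Big(\big(t^d\gamma_{lj}-\psi_l(t\cdot\varphi_j)\big)_j\Big)\in V,\qquad h_l(y,t):=\widetilde h_l(t^{-1}\cdot y,t). \]
The coefficients of $\widetilde h_l$ are divisible by $t^{d/2}$, and its monomials have weight less than $d/2$. Hence $h_l$ is holomorphic in $(y,t)$ and $h_l(y,0)=0$. For $\lambda\in\C$ consider the following deformation of $f$:
\[ F_0(x,t):=f(x)+h_0(y,t)+\sum_{l=1}^ku_l\,h_l(y,t)+\lambda t\sum_{l=1}^ku_l^2. \]

\step{3. The singular points.} For $t\ne0$ the points $q_j(t):=(0,t\cdot p_j)$ are distinct, and they tend to $0$ with $t$. The Hessian determinant of $F_0$ with respect to $u$ at $q_j(t)$ is a polynomial in $\lambda$ over $\C\{t\}$ with leading coefficient $(2t)^k$. Fix $\lambda$ for which all these determinants are non-zero series. They are then non-zero for all small $t\neq0$.

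Fix such a $t$ and put $G(u,z):=F_0(u,t\cdot\varphi_j(z),t)$. This is the germ of $F_0(\cdot,t)$ at $q_j(t)$, written in local coordinates $(u,z)$. By construction,
\[ G(0,z)\equiv t^dg_j'(z),\qquad \frac{\partial G}{\partial u_l}(0,z)\equiv0\pmod{I_j}. \]
The equations $\partial G/\partial u_l=0$ have a solution $u=\eta(z)$ with $\eta(0)=0$. The derivatives $\partial G/\partial u_l$ generate the same ideal as the functions $u_l-\eta_l(z)$. Putting $u=0$, we find that all $\eta_l$ lie in $I_j$. Therefore
\[ G(\eta(z),z)\equiv G(0,z)\equiv t^dg_j'(z)\pmod{I_j}. \]
By the Morse lemma with parameters, $G$ equals $\sum u_l^2+G(\eta(z),z)$ in suitable coordinates. By (M3) and a rescaling of $u$, it equals $t^dg_j$ in suitable coordinates.

\step{4. Removing other singular points.} Choose $N$ with $\mm^N\subset\mm J(g_j)^2$ for all $j$. Let $\mathfrak q_j\subset\C[x,t]$ be the ideal of the curve $\{x=q_j(t)\}$, and let $Q_1,\ldots,Q_s$ generate $\prod_j\mathfrak q_j^N$. For $c\in\C^s$ put
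\[ F:=F_0+t\,(c_1Q_1+\cdots+c_sQ_s). \]
By (M3), the added terms do not change the singularities at the points $q_j(t)$.

Take a neighbourhood of $0$ on which $F_0$ is defined, and let $U$ be obtained from it by removing the hyperplane $\{t=0\}$ and the curves $\{x=q_j(t)\}$. The functions $tQ_1,\ldots,tQ_s$ have no common zero in $U$. By the Bertini--Sard theorem we can choose $c$ so that $0$ is a regular value of $F|_U$.

Suppose that the analytic set $\{F=\partial F/\partial x_1=\cdots=\partial F/\partial x_n=0\}$ meets $U$ arbitrarily close to $0$. Then it contains an analytic arc which starts at $0$ and otherwise lies in $U$. Along this arc $t$ is non-constant and $0=dF=(\partial F/\partial t)\,dt$. So $\partial F/\partial t$ vanishes on the arc as well, contrary to the choice of $c$. Hence for small $t\ne0$ the $q_j(t)$ are the only singular points of $\{F(\cdot,t)=0\}$ near $0$.
\end{proof}

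\begin{proof}[Proof of Theorem \ref{Main}]
Let $F$ be a splitting of $f$, and let $H$ be an $i$-dimensional subspace with $\mu(f|_H)=\mu^{(i)}(f)$. If $q$ is the singular point of type $g_j$, then the restriction of $F(\cdot,t)$ to $q+H$ is a small perturbation of $f|_H$. Its Milnor number at $q$ is therefore at most $\mu^{(i)}(f)$, and it is at least $\mu^{(i)}(g_j)$. The inequality $m_n\le\mu(f)$ follows from the conservation of the total Milnor number. This proves item \ref{it1}.

For item \ref{it2} we first bound $\mu^{(i)}(f)$ in terms of the weights. For $x\ne0$ put $\rho=\max_l|x_l|^{a_l}$ and write $x_l=\rho^{1/a_l}\xi_l$, so that $\max_l|\xi_l|=1$. As $\rho\to0$ we have, uniformly in $\xi$,
\[ \frac{\partial f}{\partial x_l}(x)=\rho^{1-1/a_l}\Big(\frac{\partial f_0}{\partial x_l}(\xi)+o(1)\Big). \]
The gradient of $f_0$ vanishes only at $0$, so $|\nabla f(x)|\ge\mathrm{const}\cdot\rho$ near $0$. By the analytic criterion for integral dependence \cite{LT08}, each $x_l^{\lceil a_l\rceil}$ is integral over $J(f)$. The multiplicity of an ideal depends only on its integral closure, so (M1) gives
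\[ \mu^{(i)}(f)\le e(J(f)\OO_{H_i})\le\prod_{l\le i}\lceil a_l\rceil\le\Big(\frac32\Big)^i\prod_{l\le i}a_l\le(18n^3)^iM_i. \]
Thus $\max\{1,C^{-i}\mu^{(i)}(f)\}\le M_i$, and Theorem \ref{Newton} applies.
\end{proof}

Since $\mu^{(i)}(A_k)=1$ for $i<n$, we obtain at once:

\begin{corollary}
Every semi-quasihomogeneous singularity $f$ deforms to $A_k$ for all $k\le(18n^3)^{-n}\mu(f)$.
\end{corollary}

In the other direction, every singularity is a deformation of a Brieskorn singularity with comparable invariants.

\begin{corollary}
For every singularity $g$ there is a Brieskorn singularity $f=\sum x_i^{a_i}$ which deforms to $g$ and satisfies $\mu^{(i)}(g)\le\mu^{(i)}(f)\le(12n^3)^i\mu^{(i)}(g)$ for $i=1,\ldots,n$.
\end{corollary}

\begin{proof}
Put $a_i=\lceil12n^3\mu^{(i)}(g)/\mu^{(i-1)}(g)\rceil$. This sequence is non-decreasing by (M2), and $M_i\ge\mu^{(i)}(g)$. Apply Theorem \ref{Newton} and the formula $\mu^{(i)}(f)=\prod_{l\le i}(a_l-1)$.
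\end{proof}

We end with a global counterpart of Theorem \ref{Main}. For an $n$-dimensional convex lattice polytope $\Delta\subset\R^n$ let $v_i(\Delta)$ be the minimum of $i!\operatorname{vol}_i(\pi(\Delta))$ over all surjective homomorphisms $\pi:\Z^n\to\Z^i$. We say that $g_1,\ldots,g_r$ are \emph{realised on $\Delta$} if some Laurent polynomial with support in $\Delta$ defines a hypersurface in $(\C^*)^n$ with exactly $r$ singular points, of the analytic types $g_1,\ldots,g_r$.

\begin{corollary}\label{toric}
There is a constant $c>0$, depending only on $n$, such that
\begin{enumerate}
\item if $g_1,\ldots,g_r$ are realised on $\Delta$, then $m_i\le v_i(\Delta)$ for $i=1,\ldots,n$;
\item if $m_i\le c\,v_i(\Delta)$ for $i=1,\ldots,n$, then $g_1,\ldots,g_r$ are realised on $\Delta$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) By the Kouchnirenko--Bernstein theorem \cite{Kou76,Ber75}, a system of $i$ Laurent polynomials supported in a polytope $\Delta'\subset\R^i$ has at most $i!\operatorname{vol}_i(\Delta')$ isolated zeros in $(\C^*)^i$, counted with multiplicities. Let $F$ realise the $g_j$. The polynomials $x_l\,\partial F/\partial x_l$ are supported in $\Delta$ and generate the Jacobian ideal, so $m_n\le v_n(\Delta)$.

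For $i<n$, take the $i$-dimensional subtorus determined by $\pi$ and translate it to the point of type $g_j$. In logarithmic coordinates it is a linear subspace. Restrict to it $i$ generic linear combinations of the $x_l\,\partial F/\partial x_l$. They are supported in $\pi(\Delta)$, and by (M1) they have an isolated zero of multiplicity at least $\mu^{(i)}(g_j)$.

(2) Below, $C_1$ and $C_2$ depend only on $n$. By John's theorem there are a point $z$ and a Euclidean norm with unit ball $B$ such that $z+B\subset\Delta\subset z+nB$. By Hermite's reduction theorem, $\Z^n$ has a basis for which the product of the norms is at most $C_1$ times the covolume. After a monomial change of variables we may assume that this basis is $e_1,\ldots,e_n$, and that the numbers $\rho_l:=1/(n|e_l|)$ are non-decreasing. Cramer's rule and Hadamard's inequality give $|\xi_l|\,|e_l|\le C_1|\xi|$ for all $\xi\in\R^n$. Therefore
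\[ z+\prod_l[-\rho_l,\rho_l]\ \subset\ \Delta\ \subset\ z+C_1n^2\prod_l[-\rho_l,\rho_l], \]
and so $v_i(\Delta)\le C_2\,\rho_1\cdots\rho_i$.

Put $b_l:=\rho_l/(4n^3)$. If $c$ is small enough, the hypothesis gives $3^im_i\le b_1\cdots b_i$ for all $i$. In particular $b_1\ge3$ and $\rho_l\ge2$. Translating $\Delta$ by a lattice vector, we may assume that $z\in[0,1)^n$, and then $\Delta$ contains $\prod_l[0,\rho_l]$. Write each $g_j$ in generic linear coordinates. By \eqref{length} the Proposition applies to the ideals $I_j=\mm J(g_j)^2$. The monomials of $V$ satisfy $\alpha_l<\rho_l/2$, so the space $V':=V+x_1V+\cdots+x_nV$ is supported in $\Delta$.

Choose $F_0\in V$ with $F_0\circ\varphi_j\equiv g_j \pmod{I_j}$ for all $j$. Let $K$ be the kernel of the map $\C[x]\to\prod_j\OO_n/I_j$ given by the $\varphi_j$. Since \eqref{ev} is surjective, $V'=V+(K\cap V')$. As $1\in V$, induction on the degree shows that every polynomial is congruent to an element of $V$ modulo the ideal generated by $K\cap V'$. Hence $K\cap V'$ generates $K$, and its common zeros are exactly the points $p_j$. For generic $Q\in K\cap V'$ the hypersurface $\{F_0+Q=0\}$ is smooth outside these points, by the Bertini--Sard theorem. At $p_j$ it has the type $g_j$, by (M3).
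\end{proof}

\begin{remark}
It would be interesting to know whether the first corollary holds, with some constant depending only on $n$, for every isolated singularity $f$.
\end{remark}

\end{document}
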